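\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{QU}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{A series of Lagrangian surfaces with canonical map of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$ we obtain a family of smooth surfaces of general type with $q=4$, $p_g=n+3$ and $K^2=8n$. Their Albanese map is a Lagrangian immersion, and their canonical map is $2:1$ onto a surface of degree $4n$ in $\bP^{n+2}$ with $4n+32$ even nodes. The surfaces of Grossi and Moretti are the case $n=3$. For $n\geq 3$ we determine all the deformations and the rational nilpotent tower.
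\end{abstract}

\maketitle

\section{Introduction}

A surface mapping generically finitely to a complex abelian fourfold is \emph{Lagrangian} if some non-degenerate holomorphic $2$-form of the fourfold pulls back to zero. Grossi and Moretti \cite[Theorem A]{GM} found a Lagrangian surface with $q=4$, $p_g=6$ and $K^2=24$, starting from a rational map of degree $3$ from a $(1,6)$ abelian surface to $\bP^2$. Its canonical map is $2:1$ onto a surface with $44$ nodes, and its Albanese map is an immersion identifying one pair of points. We extend their theorem to every possible value of $\chi$.

\begin{thmIntr}\label{A}
Let $n\ge2$ and $d=n(n+1)/2$. A very general abelian surface $(A,L)$ of type $(1,d)$ determines a smooth surface $X=X_n$ with ample canonical class and
\[K_X^2=8n,\quad c_2(X)=4n,\quad \chi(\cO_X)=n,\quad q(X)=4,\quad p_g(X)=n+3.\]
It has the following properties:
\begin{itemize}
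\item the canonical map is a morphism of degree $2$ onto a canonically embedded surface $T\subset\bP^{n+2}$ of degree $4n$, whose singularities are an even set of $4n+32$ nodes;
\item the Albanese map is a Lagrangian immersion, and it identifies exactly $\binom{n-1}{2}$ unordered pairs of distinct points;
\item $X$ has no map onto a curve of positive genus.
\end{itemize}
The surface of \cite{GM} is $X_3$.
\end{thmIntr}

The range is optimal. If a surface with $q=4$ has no irrational pencil and its Albanese map is a Lagrangian immersion, then $K^2=8\chi$ and $\chi\geq2$ (Remark \ref{optimal}).

Both the smoothness of $X$ and the double points of its Albanese map are controlled by one curve on $A$. We call a curve hyperelliptic when its normalization is.

\begin{thmIntr}\label{B}
For $(A,L)$ as in Theorem \ref{A}, there is, up to translation, exactly one hyperelliptic curve $H$ of geometric genus at least $2n$ in the class of $L$. It has genus $2n$. Its singularities are ordinary multiple points lying at $2$-torsion points, with the multiplicities $m_{ij}$ of \eqref{mij}.
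\end{thmIntr}

The introduction of \cite{GM} asks for the dimension of the moduli space of $X_3$, whether its canonical image is a $(2,2,3)$ complete intersection, and whether its nilpotent tower is finite. We answer these questions, the last one with rational coefficients, for all $n\ge3$.

\begin{thmIntr}\label{C}
Let $n\geq3$.
\begin{enumerate}
\item The closure of the family of the surfaces $X_n$ is an irreducible connected component, of dimension $3$, of the moduli space of surfaces of general type.
\item The canonical image $T$ is the intersection of a quadric of rank $5$ with the cone over a $15$-nodal K3 surface. It is a $(2,2,3)$ complete intersection for $n=3$, and its ideal is generated by quadrics for $n\geq4$.
\item The successive quotients of the lower central series of $\pi_1(X_n)$ have ranks $8,5,0,0,\dots$
\end{enumerate}
\end{thmIntr}

The first example of this kind is Schoen's surface \cite{Sc}, which has $\chi=2$ and whose canonical map was described in \cite{CMR}. Beauville \cite{Be} obtained $\chi=4$ from its \'etale double covers, and \cite{GM} filled in $\chi=3$. Unbounded sequences of double covers of canonical surfaces by the canonical map arise from generating pairs \cite{CPT}. Those listed in \cite[\S4.1]{MP} have $q\le3$ and carry pencils of fixed genus. In contrast, every pencil on $X_n$ has genus greater than $n/2$ (Remark \ref{pencils}).

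In place of triple planes we use Kummer surfaces with two Kummer structures. That these give Lagrangian surfaces is an idea of Bogomolov and Tschinkel \cite{BT}, and the particular bidouble cover that we study is due to Roulleau and Sarti \cite{RS}. They found two smooth rational curves $R,R'$ on the Kummer surface of $A$ with $R\cdot R'=4n+2$, and observed that the associated cover is Lagrangian. For $n=2$ it is a Schoen surface \cite{RRS}. They also obtained $c_1^2=2c_2=8n$ under the assumption that $R$ and $R'$ are transverse \cite[Proposition 27]{RS}, which they left open for general $n$. We deduce this transversality from Theorem \ref{B}, and we show that the surface of \cite{GM} is one of these covers.

The existence of a hyperelliptic curve of the genus appearing in Theorem \ref{B} is drawn in \cite{BOPY} from \cite[Theorem 1.6]{KLM}; for small $d$ see also \cite[Theorem B]{GM} and \cite{BGS}. We give an independent construction, which also yields the singularities. When $A$ tends to a product of elliptic curves, four spectral curves of the Lam\'e equation appear in the limit of $H$. They lie on the ruled surface used by Treibich and Verdier \cite{TV}. The rescaling that reveals them is modelled on Chen's argument for rational curves on K3 surfaces \cite{Ch}.

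We do not determine the fundamental group itself, so the following remains open.

\begin{QU}
Is $\pi_1(X_n)$ virtually nilpotent for $n\geq3$?
\end{QU}

\textbf{Structure of the paper.} Section \ref{s:lame} collects what we need on Lam\'e curves, and Section \ref{s:hyp} proves Theorem \ref{B}. In Section \ref{s:inv} we construct $X$, compute its invariants and compare it with \cite{GM}. The remaining sections treat the Albanese map (Section \ref{s:alb}), fibrations and the nilpotent tower (Section \ref{s:cup}), the canonical image (Section \ref{s:can}) and deformations (Section \ref{s:def}).

\section{Lam\'e curves on a ruled surface}\label{s:lame}

An \emph{ordinary $m$-fold point} of a curve consists of $m$ smooth branches with distinct tangents; for $m=0$ we mean a point off the curve. A point with at least $m\ge1$ branches has $\delta$-invariant at least $\binom m2$, and equality forces it to be an ordinary $m$-fold point. For divisors, $\equiv$ denotes numerical equivalence.

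For $g\geq0$ put
\[
(\mu_0(g),\dots,\mu_3(g))=\begin{cases}\frac12(g+2,g,g,g)&g\text{ even},\\[2pt] \frac12(g-1,g+1,g+1,g+1)&g\text{ odd}.\end{cases}
\]
Then
\begin{equation}\label{mu}
\sum_i\mu_i(g)=2g+1,\qquad \sum_i\mu_i(g)^2=g^2+g+1,\qquad \mu_i(g)\equiv\binom{g+1}2+\delta_{i0}\pmod 2.
\end{equation}

Let $C=\bC/(\bZ+\tau\bZ)$ with $\tau$ purely imaginary, and let
\[C^\natural=\bC^2/\langle(1,0),(\tau,1)\rangle,\]
with coordinates $(z,u)$. We identify $C^\natural$ with the group $(\bC^*)^2$ of characters of $\bZ+\tau\bZ$: the point $(z,u)$ takes the values $e^{-2\pi\mathrm iu}$ at $1$ and $e^{2\pi\mathrm i(z-\tau u)}$ at $\tau$. Let $c_0=0,c_1,c_2,c_3$ be its $2$-torsion points.

Adding the section $C_\infty=\{u=\infty\}$ gives a ruled surface $P\to C$, with fibre $F$. The transition functions are translations in $u$, so $C_\infty^2=0$. The form $dz\wedge du$ shows that $K_P=-2C_\infty$.

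\begin{lem}\label{lame}
For every $g\ge0$ there is an integral curve $\Lambda_g\equiv\binom{g+1}2C_\infty+F$ on $P$ which has an ordinary $\mu_i(g)$-fold point at $c_i$ for $i=0,\dots,3$.
\end{lem}

\begin{proof}
For $g=0$ take the fibre over $0$. For $g\geq1$ consider the Lam\'e equation
\[\psi''=\bigl(g(g+1)\wp(x)+\lambda\bigr)\psi\]
and its Hermite--Halphen solutions $\psi_a(x)=\prod_{r=1}^ge^{x\zeta(a_r)}\sigma(x-a_r)/\sigma(x)$. We use the following known facts; see \cite[Chapter XXIII]{WW} and \cite[\S1]{LW}.
\begin{itemize}
\item These solutions are parametrized by an affine curve $y^2=\ell_g(\lambda)$, where $\deg\ell_g=2g+1$. For a rectangular lattice the roots of $\ell_g$ are distinct. Adding one point $\infty$ thus gives a smooth curve $\Gamma$ of genus $g$.
\item The roots of $\ell_g$ correspond to the Lam\'e functions. Exactly $\mu_i(g)$ of these transform under the lattice by the character $c_i$.
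\item The map $a\mapsto\sum a_r$ extends to a morphism $\Gamma\to C$ of degree $k=\binom{g+1}2$, which sends $\infty$ to $0$.
\end{itemize}
Sending $\psi_a$ to its character gives a holomorphic map $\rho\colon\Gamma\smallsetminus\{\infty\}\to C^\natural$. By Legendre's relation its $z$-coordinate is $\sum a_r$.

In the variables $(|\lambda|^{1/2}\psi,\psi')$, the equation is a first order system whose coefficients are $O(|\lambda|^{1/2})$ along any fixed path avoiding the poles. By Gronwall's inequality, the logarithms of the absolute values of the two multipliers are $O(|\lambda|^{1/2})$. Near $\infty$ we may take $z$ close to $0$, and we get $u=O(|\lambda|^{1/2})$. So $u$ has at most a simple pole at $\infty$. It does have a pole, as $(\bC^*)^2$ contains no compact curve.

Hence $\rho$ extends to $\Gamma\to P$ with $\deg\rho^*C_\infty=1$. It is therefore birational onto a curve $\Lambda_g\equiv kC_\infty+F$, which has arithmetic genus $k$. This curve has at least $\mu_i(g)$ branches at $c_i$, and $\sum_i\binom{\mu_i(g)}2=k-g$ by \eqref{mu}. As its geometric genus is $g$, the claim follows whenever $\mu_i(g)\geq1$. The only remaining case is $g=1$, $i=0$. Then $\Lambda_1$ is a section meeting the fibre over $0$ on $C_\infty$, so it misses $c_0$.
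\end{proof}

\section{The hyperelliptic curve of genus \texorpdfstring{$2n$}{2n}}\label{s:hyp}

Fix $n\geq2$ and $d=n(n+1)/2$. For $0\le i,j\le3$ set
\begin{equation}\label{mij}
g_j=\mu_j(n-1),\qquad k_j=\binom{g_j+1}2,\qquad m_{ij}=\mu_i(g_j).
\end{equation}
From \eqref{mu} we get
\begin{equation}\label{sums}
\sum k_j=d,\quad \sum m_{ij}=4n+2,\quad \sum m_{ij}^2=2d+4,\quad \sum\binom{m_{ij}}2=d+1-2n=\binom{n-1}2.
\end{equation}
For $n=3$, one of the $m_{ij}$ is $2$, twelve are $1$ and three are $0$, as for the nodal curve of \cite{GM}.

A point $\Pi=\left(\begin{smallmatrix}\tau&t\\t&\tau'\end{smallmatrix}\right)$ of the Siegel space $\mathfrak H$ defines the $(1,d)$ abelian surface
\[A_\Pi=\bC^2/\langle(1,0),(\tau,t),(0,d),(t,\tau')\rangle.\]
Let $e_i\in A_\Pi$ be the image of $c_i$ under the homomorphism $(z,u)\mapsto(z,tu)$. Let $e'_0,\dots,e'_3$ be the four $2$-torsion points coming from $\frac12\langle(0,d),(t,\tau')\rangle$. The sixteen $2$-torsion points of $A_\Pi$ are the $e_{ij}=e_i+e'_j$.

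\begin{prop}\label{ordinary}
For $\Pi$ outside a proper analytic subset of $\mathfrak H$, the polarization of $A_\Pi$ is represented by a symmetric curve $H$ with an ordinary $m_{ij}$-fold point at every $e_{ij}$.
\end{prop}

\begin{proof}
We proceed in three steps.

(1) \emph{There is a curve with multiplicities at least $m_{ij}$.} Fix $\tau,\tau'$ purely imaginary and algebraically independent. For $t=0$ the surface is a product $C\times C'$, polarized by the symmetric divisor
\[\{0\}\times C'+\sum_jk_j\,(C\times\{e'_j\}).\]
The associated line bundle extends to a symmetric line bundle $\mathcal L$ on the universal family over $\mathfrak H$. We linearize the action of $-1$ so that the equation of the above divisor is invariant. That divisor has multiplicity $k_j+\delta_{i0}$ at $e_{ij}$. By \eqref{mu}, the action on the fibre of $\mathcal L$ at $e_{ij}$ is therefore $(-1)^{m_{ij}}$.

Let $o$ be the number of odd $m_{ij}$. By the holomorphic Lefschetz formula, the invariant sections form a vector bundle $\mathcal V$ on $\mathfrak H$ of rank
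\[\frac12\Bigl(d+\frac{16-2o}4\Bigr)=\frac d2+2-\frac o4.\]
In an equivariant trivialization at $e_{ij}$, an invariant section has only terms whose degree has the parity of $m_{ij}$. So vanishing to order $m_{ij}$ imposes $\lfloor m_{ij}^2/4\rfloor$ conditions. By \eqref{sums} the total is $\frac d2+1-\frac o4$. The sections we want thus form the kernel of a map of vector bundles $\epsilon\colon\mathcal V\to\mathcal W$ with $\operatorname{rk}\mathcal V=\operatorname{rk}\mathcal W+1$.

(2) \emph{The limit for $t\to0$.} Let $t$ vary in a small disc, with $\tau,\tau'$ fixed. Choose a holomorphic section $s$ of $\mathcal V$ over the disc which is killed by $\epsilon$ and is non-zero at $t=0$. We view $s$ as a section of $\mathcal L$ on the threefold over the disc. Let $r_j$ be its multiplicity along the curve $C\times\{e'_j\}$ of the central fibre. This curve appears at least $r_j$ times in the divisor of $s|_{t=0}$. Intersecting with $\{0\}\times C'$ gives $\sum r_j\le d$.

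Pull $s$ back by the maps
\[C^\natural\longrightarrow A_\Pi,\qquad (z,u)\longmapsto(z,tu)+e'_j,\]
and divide by $t^{r_j}$. The result $s_j(z,u,t)$ is holomorphic. For $t=0$ it is a non-zero section of the pull-back of a line bundle of degree $1$ on $C$, and it is polynomial in $u$, of some degree $l_j\le r_j$. The closure of its divisor in $P$ is an effective divisor $\Gamma_j\equiv l_jC_\infty+F$.

For $t\neq0$ the above map is a local isomorphism sending $c_i$ to $e_{ij}$. So $s_j(\cdot,\cdot,t)$ has multiplicity at least $m_{ij}$ at $c_i$ for $t\ne0$, and hence also for $t=0$.

Suppose that $l_j\le k_j$. Then
\[\Gamma_j\cdot\Lambda_{g_j}=l_j+k_j<2k_j+1=\sum_im_{ij}^2,\]
so $\Gamma_j$ contains $\Lambda_{g_j}$ by Lemma \ref{lame}. The difference is effective and numerically equivalent to $(l_j-k_j)C_\infty$. Hence $l_j=k_j$ and $\Gamma_j=\Lambda_{g_j}$.

In particular $l_j\geq k_j$ for all $j$. Since $\sum l_j\le d=\sum k_j$, equality holds, and $\Gamma_j=\Lambda_{g_j}$ for all $j$. So the Taylor form of degree $m_{ij}$ of $s_j$ at $c_i$ is non-zero and square-free for $t=0$, and therefore for all small $t$. For small $t\ne0$, the divisor of $s$ thus has the required singularities.

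(3) \emph{Conclusion.} Take such a $t$ transcendental over $\mathbb Q(\tau,\tau')$. Then the polarization generates $\mathrm{NS}(A_\Pi)$, so all curves in its class are integral. Two distinct curves coming from $\ker\epsilon$ would have intersection number at least $\sum m_{ij}^2>2d$, which is impossible. Hence $\epsilon$ is surjective at this point.

The maximal minors of $\epsilon$ give, locally on $\mathfrak H$, a holomorphic section of $\mathcal V$ that spans $\ker\epsilon$ where $\epsilon$ is surjective and vanishes elsewhere. The locus where its form of degree $m_{ij}$ at some $e_{ij}$ is zero or not square-free is analytic, and it does not contain the point just found.
\end{proof}

From now on $(A,L)$ is very general, so that $\mathrm{NS}(A)=\bZ L$ and Proposition \ref{ordinary} applies. Let $B$ be the image of $H$ under multiplication by $2$.

\begin{prop}\label{curveB}
The curve $H$ is hyperelliptic of geometric genus $2n$ and is smooth outside $A[2]$. Its branches through $A[2]$ are its $4n+2$ Weierstrass points. The map $H\to B$ is birational, $B\equiv4L$, and the only singularity of $B$ is an ordinary $(4n+2)$-fold point at the origin.
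\end{prop}

\begin{proof}
The curve $H$ is integral, and $-1$ preserves each branch through a $2$-torsion point, since it preserves its tangent. So the induced involution of the normalization $H^\nu$ has $4n+2$ fixed points, and $g(H^\nu)\ge2n$. On the other hand $g(H^\nu)\le d+1-\sum\binom{m_{ij}}2=2n$. Equality gives the assertions on $H$.

If $H\to B$ were not birational, a translation of order $2$ would preserve $H$. It would act freely on $H^\nu$, which is impossible in even genus. So $B=[2]_*H\equiv4L$ has geometric genus $2n$, and it has $4n+2$ branches at the origin. The last assertion follows from
\[p_a(B)-\binom{4n+2}2=16d+1-(2n+1)(4n+1)=2n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Only uniqueness remains. Let $H'\equiv L$ be hyperelliptic of geometric genus at least $2n$. After a translation, all its Weierstrass points map to $A[2]$. Then $[2]_*H'\equiv4L$ has multiplicity at least $4n+2$ at the origin. As $(4L)^2=(4n+2)^2-4$, it must contain $B$. So $H'$ is a component of $[2]^{-1}(B)$, that is, a translate of $H$.
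\end{proof}

\section{Invariants of the bidouble cover}\label{s:inv}

Let $\tilde A$ be the blow-up of $A$ at the origin, $E$ its exceptional curve, and $\tilde B\equiv4L-(4n+2)E$ the strict transform of $B$. The quotient $\bar S=\tilde A/\pm1$ has $15$ nodes. Its minimal resolution $S$ is the Kummer surface of $A$, with exceptional curves $N_1,\dots,N_{15}$. Let $R$ and $R'$ be the images of $E$ and $\tilde B$. Let $\Theta$ be the line bundle on $\bar S$ whose pull-back is numerically $2L$; thus $\Theta^2=2n(n+1)$.

\begin{cor}\label{transverse}
The curves $R$ and $R'\sim2\Theta-(2n+1)R$ are smooth and rational, avoid the nodes, and meet transversally at $4n+2$ points.
\end{cor}

\begin{proof}
By Proposition \ref{curveB}, $\tilde B$ is isomorphic to $H^\nu$, and $-1$ acts on it as the hyperelliptic involution. The fixed points are the $4n+2$ distinct points of $\tilde B\cap E$. The pull-backs of $R$ and $R'$ are $2E$ and $\tilde B$. This gives the class of $R'$, and $R\cdot R'=4n+2$.
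\end{proof}

Set $M=\Theta-nR$, so that $R+R'\sim2M$ and $M^2=2n$. By \cite[Theorem 7]{RS}, the system $|M|$ on $S$ defines a birational morphism contracting exactly the $N_i$. By \cite[Theorem 6.1]{SD}, it therefore embeds $\bar S$ in $\bP^{n+1}$ as a projectively normal surface.

Let $T\to\bar S$ be the double cover given by $R+R'\sim2M$. Its singularities are $30$ nodes over those of $\bar S$ and, by Corollary \ref{transverse}, $4n+2$ nodes over $R\cap R'$. We define $X$ as the normalization of $\tilde A\times_{\bar S}T$. The map $p\colon X\to\bar S$ is Galois with group $G=\{1,\iota,\sigma,\sigma'\}\cong(\bZ/2)^2$, where
\[X/\iota=T,\qquad X/\sigma=\tilde A.\]
The double cover $X\to\tilde A$ is branched exactly along $\tilde B$, so $X$ is smooth. The fixed points of $\iota$ are the $4n+32$ points above the nodes of $T$.

The third quotient $X/\sigma'$ is the double cover of $\bar S$ branched along $R'$ and at the $15$ nodes. On $S$ the sixteen smooth rational curves $R',N_1,\dots,N_{15}$ are disjoint. By Nikulin's theorem \cite{Ni}, $X/\sigma'$ is then the blow-up $\tilde A'$ at the origin of an abelian surface $A'$, and $\bar S=\tilde A'/\pm1$. The Picard number of $A'$ is $1$, since that of $S$ is $17$.

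We obtain two maps of degree $2$, $f\colon X\to A$ and $f'\colon X\to A'$, with
\[f\sigma=f,\quad f\sigma'=-f,\qquad f'\sigma'=f',\quad f'\sigma=-f'.\]
Write $p^*R=2D$ and $p^*R'=2D'$. Then $D=f^{-1}(0)$ is the fixed locus of $\sigma'$, and $D'=f'^{-1}(0)$ is the fixed locus of $\sigma$. These curves are smooth and transverse, with
\begin{equation}\label{DD}
D^2=D'^2=-2,\qquad D\cdot D'=4n+2.
\end{equation}

\begin{prop}\label{invariants}
The surface $X$ has ample canonical class and the invariants listed in Theorem \ref{A}. The involution $\iota$ acts trivially on $H^0(K_X)$. The map $\Alb(X)\to A\times A'$ is an isogeny, and $X$ is Lagrangian in $\Alb(X)$.
\end{prop}

\begin{proof}
Let $x_0$ be the pull-back of the symplectic form of $S$. Its divisor is $D+D'\equiv p^*M$, so $K_X$ is ample and $K_X^2=8n$.

Decompose $H^i(\cO_X)$ under $G$. The trivial character contributes $H^i(\cO_{\bar S})$. The characters corresponding to $\tilde A$ and $\tilde A'$ each contribute $2$ to $q$ and $0$ to $p_g$. The character corresponding to $T$ contributes $H^i(\bar S,-M)$, that is, $0$ to $q$ and $n+2$ to $p_g$. This gives $q$, $p_g$, the action of $\iota$ and the isogeny. Noether's formula gives $c_2$.

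Finally $x_0=f^*\omega=f'^*\omega'$ for non-zero $2$-forms $\omega$ on $A$ and $\omega'$ on $A'$. So the non-degenerate form $\omega-\omega'$ vanishes on $X$.
\end{proof}

\begin{prop}\label{comparison}
The surface of \cite[Theorem A]{GM} is $X_3$.
\end{prop}

\begin{proof}
Call that surface $Y$. It is the quotient, by a group of nine translations, of a double cover of a $(1,6)$ abelian surface $(A_1,L_1)$ blown up at nine points. The branch curve has class $12L_1-14\sum E_i$. The quotient $A$ of $A_1$ is again a very general $(1,6)$ surface, and its polarization $L$ pulls back to $3L_1$; see \cite[\S\S4--5]{GM}. Hence $Y$ is a double cover of $\tilde A$ branched along a curve of class $4L-14E$. This curve is $\tilde B$, because $\tilde B$ is integral and $\tilde B^2=-4$.

By \cite[\S8]{GM}, $-1$ lifts to an involution of $Y$ with $44$ isolated fixed points. On the preimage of $E$ it must be the covering involution, which has $14$ fixed points. So it fixes all $30$ points above $A[2]\smallsetminus\{0\}$, as $\iota$ does on $X_3$.

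The covers $Y$ and $X_3$ differ by an \'etale double cover of $A$. On that cover some lift of $-1$ is then the identity above $A[2]\smallsetminus\{0\}$. On a connected \'etale double cover a lift of $-1$ has only $16$ fixed points. So the cover is trivial and $Y\cong X_3$.
\end{proof}

\section{Double points of the Albanese map}\label{s:alb}

Let $\alpha\colon X\to J=\Alb(X)$ be the Albanese map, based at a point of $D\cap D'$. As $\iota$ fixes this point and acts by $-1$ on $1$-forms, we have $\alpha\iota=-\alpha$. The map $\alpha+\alpha\sigma$ is $\sigma$-invariant, so there is a homomorphism $\kappa\colon A\to J$ with
\begin{equation}\label{transfer}
\alpha+\alpha\sigma=\kappa f.
\end{equation}

\begin{lem}\label{kappa}
The homomorphism $\kappa$ is injective.
\end{lem}

\begin{proof}
It suffices to show that $\kappa^*\colon H^1(X,\bZ)\to H^1(A,\bZ)$ is surjective. A class $v\in H^1(A,\bZ)$ defines an \'etale double cover of $\tilde A$. Lift $-1$ to it so that the preimage of $E$ is fixed pointwise. The quotient is a double cover of $\bar S$ which is \'etale outside the nodes.

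Its pull-back to $\tilde A'$ is \'etale outside finitely many smooth points, so it is defined by some $v'\in H^1(A',\bZ)$. The classes $f^*v$ and $f'^*v'$ agree modulo $2$, so $f^*v+f'^*v'=2u$ with $u\in H^1(X,\bZ)$. Then $u+\sigma^*u=f^*v$, and \eqref{transfer} gives $\kappa^*u=v$.
\end{proof}

\begin{prop}\label{albanese}
The map $\alpha$ is an immersion. Two distinct points have the same image if and only if they lie on $D'\cong H^\nu$ above the same singular point of $H$. There are $\binom{n-1}2$ such pairs.
\end{prop}

\begin{proof}
Outside $D\cup D'$ the map $f$ is \'etale. At every point of $D$ the kernel of $df$ is the tangent line of $D$. The same holds for $df'$ and $D'$. At a point of $D\smallsetminus D'$ the map $f'$ is an ordinary double cover ramified along $D$, so $df'$ is injective on the tangent line of $D$. The case of $D'\smallsetminus D$ is symmetric. At a point of $D\cap D'$ the two tangent lines are distinct. So $(f,f')$ is an immersion, and hence so is $\alpha$.

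Suppose that $\alpha(x)=\alpha(y)$ with $x\ne y$. Then $f(x)=f(y)$ and $f'(x)=f'(y)$. If $x\notin D$, then $y=\sigma x$. This implies $x\notin D'$, and therefore $y=\sigma'x$. Hence $\iota x=x$, and
\[\kappa(f(x))=\alpha(x)+\alpha(y)=2\alpha(x)=0.\]
By Lemma \ref{kappa}, $f(x)=0$, which contradicts $x\notin D$. If $x\in D\smallsetminus D'$, then $y=\sigma'x=x$, which is also excluded. So $x$, and likewise $y$, lies in $D\cap D'$.

Let $h\colon D'\to H\subset A$ be the normalization map, so that $f|_{D'}=2h$. On $D'$, equation \eqref{transfer} reads $2\alpha=2\kappa h$. As $D'$ is connected, $\alpha|_{D'}$ and $\kappa h$ differ by a constant. We conclude by Lemma \ref{kappa} and \eqref{sums}.
\end{proof}

\section{The cup product, fibrations and the nilpotent tower}\label{s:cup}

Let $V=H^1(A,\bC)$ and $V'=H^1(A',\bC)$, so that $H^1(X,\bC)=V\oplus V'$. In this section we compute the sub-Hodge structure
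\[\cK=\ker\Bigl(\textstyle\bigwedge^2H^1(X,\bC)\to H^2(X,\bC)\Bigr).\]

Let $\ell\in\bigwedge^2V$ and $\ell'\in\bigwedge^2V'$ be the real ample classes of square $1$. We have $H^2(X)^G=H^2(\tilde A)=H^2(\tilde A')$. So both $f^*(\ell^\perp)$ and $f'^*(\ell'^\perp)$ are the orthogonal complement of $\langle D,D'\rangle$ in $H^2(X)^G$. We can therefore choose complex orthonormal bases $w_1,\dots,w_5$ of $\ell^\perp$ and $w'_1,\dots,w'_5$ of $\ell'^\perp$ with $f^*w_k=f'^*w'_k$.

Put $\nu=2n+1$. The classes $f^*\ell$ and $f'^*\ell'$ have square $2$. They are orthogonal to $D$ and to $D'$ respectively, so they are positive multiples of $\nu D+D'$ and $D+\nu D'$. From \eqref{DD} we get
\begin{equation}\label{angle}
f^*\ell\cdot f'^*\ell'=2\nu.
\end{equation}

\begin{prop}\label{kernel}
If $n\ge3$, then $\cK$ has basis $w_k-w'_k$, $k=1,\dots,5$, and Hodge numbers $(1,3,1)$. For all $n\geq2$, the space $\cK^{2,0}$ is spanned by $\omega-\omega'$.
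\end{prop}

\begin{proof}
The action of $G$ splits $\cK$ into its intersections with $\bigwedge^2V\oplus\bigwedge^2V'$ and with $V\otimes V'$. The first is spanned by the $w_k-w'_k$, since $f^*\ell$ and $f'^*\ell'$ are independent. The second lies in the radical of the bilinear form
\[\beta(a\otimes a',b\otimes b')=f^*(a\wedge b)\cdot f'^*(a'\wedge b').\]

View $\xi\in\bigwedge^2V$ as the alternating form $\xi(a,b)=\int_A\xi\wedge a\wedge b$, and do the same on $A'$. Then $a\wedge b=\ell(a,b)\ell+\sum w_k(a,b)w_k$, so \eqref{angle} gives
\[\tfrac12\beta=\nu\,\ell\otimes\ell'+\sum_kw_k\otimes w'_k.\]

For $\xi\in\ell^\perp$ define $\gamma_\xi\in\operatorname{End}V$ by $\xi(a,b)=\ell(\gamma_\xi a,b)$. The Pfaffian of $\xi-t\ell$ is proportional to $t^2+\int_A\xi^2$. The Cayley--Hamilton theorem for Pfaffians then gives $\gamma_\xi^2=-\int_A\xi^2$. So the operators $\gamma_k=\gamma_{w_k}$ anticommute and have square $-1$. The same holds for their analogues $\gamma'_k$ on $V'$.

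Consequently the $\gamma_k\otimes\gamma'_k$ are five commuting involutions. The radical of $\beta$ is the kernel of
\[\nu+\sum_{k=1}^5\gamma_k\otimes\gamma'_k.\]
If $n\geq3$, then $\nu>5$ and this kernel is zero.

If $n=2$, the kernel is the common $(-1)$-eigenspace. A non-empty product of distinct elements among $\gamma_1,\dots,\gamma_4$ anticommutes with some $\gamma_k$, so it has trace zero. Thus the first four involutions make $V\otimes V'$ the regular representation of $(\bZ/2)^4$, and the kernel has dimension at most $1$. Hence $\cK\cap(V\otimes V')$ is of type $(1,1)$.
\end{proof}

\begin{cor}\label{nofibration}
The surface $X$ has no map onto a curve of positive genus.
\end{cor}

\begin{proof}
A map onto a curve of genus at least $2$ would give a non-zero decomposable element of $\cK^{2,0}$. A map onto an elliptic curve cannot exist, because $A$ and $A'$ are simple.
\end{proof}

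\begin{proof}[Proof of Theorem \ref{C}(3)]
By formality of compact K\"ahler manifolds, the complex graded Lie algebra of the lower central series of $\pi_1(X)$ is generated by $H_1(X,\bC)$, subject only to the quadratic relations $\cK^\perp$; see \cite[Chapter 3]{ABCKT}. Its parts of degree $2$ and $3$ are therefore dual to $\cK$ and to the kernel of
\[H^1(X,\bC)\otimes\cK\to\textstyle\bigwedge^3H^1(X,\bC).\]
The image of $\sum(v_k+v'_k)\otimes(w_k-w'_k)$ has components $-\sum v_k\otimes w'_k$ in $V\otimes\bigwedge^2V'$ and $\sum v'_k\otimes w_k$ in $V'\otimes\bigwedge^2V$. So the map is injective. The part of degree $3$ vanishes, and so do all the higher ones.
\end{proof}

\begin{rem}\label{optimal}
Let $Y$ be a surface with $q=4$ whose Albanese map is a Lagrangian immersion. The sequence $0\to T_Y\to\cO_Y^4\to\Omega^1_Y\to0$ gives the well-known equality $c_1^2=2c_2$, that is, $K^2=8\chi$. If $Y$ has no pencil over a curve of genus at least $2$, the Castelnuovo--de Franchis inequality gives $p_g\geq2q-3=5$, so $\chi\geq2$. Theorem \ref{A} realizes all these invariants.
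\end{rem}

\section{Equations of the canonical image}\label{s:can}

Choose bases $\omega_1,\omega_2$ and $\omega'_1,\omega'_2$ of the $1$-forms pulled back from $A$ and $A'$, with $\omega_1\wedge\omega_2=\omega'_1\wedge\omega'_2=x_0$. We have $H^0(K_X)=\bC x_0\oplus H^0(\bar S,M)$, where $\sigma$ acts by $-1$ on the second summand. So the four forms $x_{ij}=\omega_i\wedge\omega'_j$ belong to $H^0(\bar S,M)$. They are independent by Proposition \ref{kernel}.

\begin{thm}\label{canonical}
The canonical map of $X$ is the quotient $X\to T$ followed by an embedding $T\subset\bP^{n+2}$. The image is the intersection of the cone over $\bar S\subset\bP^{n+1}$ with the quadric
\begin{equation}\label{quadric}
x_0^2=x_{11}x_{22}-x_{12}x_{21}.
\end{equation}
It is a complete intersection of type $(2,4)$ for $n=2$ and of type $(2,2,3)$ for $n=3$. For $n\geq4$ its ideal is generated by quadrics.
\end{thm}

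\begin{proof}
The map $X\to T$ is \'etale outside the nodes, and $H^0(K_X)=H^0(K_T)$ by Proposition \ref{invariants}. Let $\mathcal R=\bigoplus_kH^0(\bar S,kM)$, which is the homogeneous coordinate ring of $\bar S$. As $K_T$ is the pull-back of $M$, the canonical ring of $T$ is $\mathcal R[x_0]/(x_0^2-Q)$, where $Q\in\mathcal R_2$ is an equation of $R+R'$. This ring is generated in degree $1$, so $T$ is canonically embedded. The Pl\"ucker relation among the four sections $\omega_1,\omega_2,\omega'_1,\omega'_2$ of the rank $2$ bundle $\Omega^1_X$ is \eqref{quadric}, and this identifies $Q$.

For $n=2$ the surface $\bar S$ is a quartic, and for $n=3$ it is a $(2,3)$ complete intersection. Let $n\geq4$. By \cite[Theorem 7.2]{SD}, the ideal of $\bar S$ is generated by quadrics unless one of the following holds on $S$:
\begin{itemize}
\item there is an elliptic curve $Z$ with $M\cdot Z=3$;
\item $M\sim2Z+N$, where $Z$ has genus $2$, $N$ is a $(-2)$-curve and $Z\cdot N=1$.
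\end{itemize}
Every class on $S$ has the form $Z=a\Theta-b_0R-\sum b_iN_i$ with coefficients in $\frac12\bZ$, and if $a\notin\bZ$ then at least four of $b_0,\dots,b_{15}$ are not integers \cite[Lemma 4]{RS}. In particular
\begin{equation}\label{divisible}
M\cdot Z=2n\bigl((n+1)a-b_0\bigr)\in n\bZ,
\end{equation}
which excludes the first case. In the second case $M\cdot N=0$, so $N$ is some $N_i$. Then $Z=\frac12(\Theta-nR-N_i)$ has at most two non-integral $b_i$, which is impossible.
\end{proof}

The surface $T$ has degree $2M^2=4n$. Its $4n+32$ nodes form an even set, being the branch locus of $X\to T$. Together with Propositions \ref{invariants}, \ref{comparison}, \ref{albanese} and Corollary \ref{nofibration}, this proves Theorem \ref{A}. Theorem \ref{C}(2) is also proved.

\begin{rem}\label{pencils}
By \eqref{divisible}, every curve on $X$ has canonical degree at least $n$. By adjunction, the general fibre of any fibration of a blow-up of $X$ has genus at least $n/2+1$.
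\end{rem}

\section{The deformations of \texorpdfstring{$X$}{X}}\label{s:def}

In this section $n\geq3$. We first bound the tangent space to the deformations, allowing rational double points.

\begin{lem}\label{tangent}
Let $Y$ be the canonical model of a surface $\hat Y$ deformation equivalent to $X$. Suppose that the Albanese map $\alpha\colon Y\to J$ is an immersion on a smooth open set $U$ with finite complement. Then $\dim\Ext^1(\Omega^1_Y,\cO_Y)\leq3$.
\end{lem}

\begin{proof}
By Proposition \ref{kernel} and deformation invariance, the kernel $\cK$ of $H^2(J)\to H^2(\hat Y)$ has Hodge numbers $(1,3,1)$, and all its non-zero elements have rank at least $4$. So a generator $\eta$ of $\cK^{2,0}$ is non-degenerate. Contraction with $\eta$ gives an exact sequence
\[0\to T_U\to\alpha^*T_J|_U\to\Omega^1_U\to0.\]
As $Y$ has quotient singularities, the direct image $\Omega^{[1]}_Y$ of $\Omega^1_{\hat Y}$ is reflexive. Thus $H^0(U,\Omega^1_U)=H^0(J,\Omega^1_J)$, and the last map of the sequence is surjective on sections. Hence $H^1(U,T_U)\to H^1(U,\alpha^*T_J)$ is injective.

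The sheaves $\cO_Y$ and $\Omega_Y^{[1]}$ have depth $2$, so the restrictions
\[\Ext^1(\Omega^1_Y,\cO_Y)\to H^1(U,T_U),\qquad H^1(Y,\Omega^{[1]}_Y)\to H^1(U,\Omega^1_U)\]
are injective. The first injectivity shows that
\[\Ext^1(\Omega^1_Y,\cO_Y)\to H^1(Y,\alpha^*T_J)=H^1(J,T_J)\overset{\eta}{\cong}H^{1,1}(J)\]
is injective. A class in the image vanishes in $H^1(U,\Omega^1_U)$. By the second injectivity it vanishes in $H^1(Y,\Omega^{[1]}_Y)$, and hence in $H^{1,1}(\hat Y)$. So the image lies in $\cK^{1,1}$, which has dimension $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
We proceed in three steps.

(1) \emph{The family is locally complete.} Where the map $\epsilon$ of Section \ref{s:hyp} is surjective, $H$ varies holomorphically. So does $\tilde B$, defined as the pull-back of $[2]_*H$ minus $(4n+2)E$. Let $\mathfrak U\subset\mathfrak H$ be the set where, in addition, $\tilde B$ is smooth and transverse to $E$. It is obtained by removing proper analytic subsets, so it is connected.

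The construction of Section \ref{s:inv} gives a smooth family with an action of $G$ over $\mathfrak U$. Its Kodaira--Spencer map is injective, because $\Pi$ is the period matrix of the $\sigma$-invariant $1$-forms. By Proposition \ref{albanese} and Lemma \ref{tangent}, it is the Kuranishi family of $X$. So $X$ lies on a unique irreducible component $\mathcal M$ of the moduli space, and $\dim\mathcal M=3$.

(2) \emph{The maps $f,f'$ exist for every canonical model $Y$ in $\mathcal M$.} Let $\mathcal H$ be the component above $\mathcal M$ of the Hilbert scheme of $5$-canonically embedded canonical models. The scheme of $G$-actions on the fibres is finite over $\mathcal H$, since the automorphism scheme is. By step (1), a component of it through the given action on $X$ dominates $\mathcal H$, and so it surjects onto $\mathcal H$. Therefore $Y$ has a $G$-action which is a deformation of the one on $X$. By simultaneous resolution, $\hat Y$ is deformation equivalent to $X$.

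The invariant sublattices of $\sigma$ and $\sigma'$ in $H^1(\hat Y,\bZ)$ define maps $f,f'$ from $Y$ to abelian surfaces. The following properties hold for $X$ and are preserved in such a deformation:
\begin{itemize}
\item $f$ and $f'$ have degree $2$, with covering involutions $\sigma$ and $\sigma'$;
\item $f'\sigma=-f'$ and $f\sigma'=-f$, up to translations;
\item $f^*\omega=f'^*\omega'$ for some non-zero $2$-forms $\omega,\omega'$, by Proposition \ref{kernel};
\item the canonical class is pulled back from $H^2(\Alb(Y),\mathbb R)$, as on $X$ it is a combination of $f^*\ell$ and $f'^*\ell'$.
\end{itemize}
Since $K_Y$ is ample, the last property shows that $(f,f')$ is finite.

(3) \emph{Lemma \ref{tangent} applies to $Y$.} Suppose that $(f,f')$ fails to be an immersion along an irreducible curve $Z$. By finiteness and symmetry, we may assume that $f$ does not contract $Z$. Near a general point of $Z$ there are then coordinates with
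\[Z=\{y=0\},\qquad f(x,y)=(x,y^2),\qquad \sigma(x,y)=(x,-y).\]
In particular $f^*\omega$ vanishes to order exactly one along $Z$.

In suitable affine coordinates on its target, $f'$ is odd in $y$. Write $f'=y\,\phi(x)+O(y^3)$ with $\phi$ valued in $\bC^2$. Up to a constant,
\[f'^*\omega'=\bigl(y\det(\partial_x\phi,\phi)+O(y^3)\bigr)\,dx\wedge dy.\]
As $f'^*\omega'=f^*\omega$, the function $\phi$ is not identically zero. So $(f,f')$ is an immersion at the general point of $Z$, a contradiction.

At every point of $\mathcal M$, the Kuranishi space thus has dimension at least $3$ and tangent space of dimension at most $3$. It is therefore smooth, and no other component meets $\mathcal M$. So $\mathcal M$ is a connected component, and it contains the whole family over $\mathfrak U$.
\end{proof}

\end{document}
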